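# Infinite-time bubbling at every point for the three-dimensional critical heat equation: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ageno and del Pino constructed positive solutions of $u_t=\Delta u+u^5$ in a bounded domain of $\mathbb R^3$ that blow up in infinite time at a prescribed point $q$, provided $3\gamma(q)<\lambda_1$. We give a short proof of their theorem, based on an elliptic estimate at fixed time, energy identities and Brouwer's theorem. The proof does not need the condition $3\gamma(q)<\lambda_1$, so it covers every point of every smooth bounded domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain with first Dirichlet eigenvalue $\lambda_1$. We consider
$$u_t=\Delta u+u^5\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty).\tag{1}$$
Put $\alpha=3^{1/4}$ and
$$U(y)=\frac{\alpha}{(1+|y|^2)^{1/2}},\qquad U_{\mu,\xi}(x)=\mu^{-1/2}U\Big(\frac{x-\xi}{\mu}\Big),\qquad \Gamma(x)=\frac{\alpha}{|x|}.$$
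Then $-\Delta U=U^5$. For $0\le\lambda<\lambda_1$, let $G_\lambda(\cdot,y)$ solve $(-\Delta-\lambda)G_\lambda=4\pi\alpha\,\delta_y$ with zero boundary values. Define
$$H_\lambda(x,y)=\Gamma(x-y)-G_\lambda(x,y),\qquad \gamma(q)=\sup\{\lambda\in(0,\lambda_1):H_\lambda(q,q)>0\}.$$

**Theorem.** *Let $q$ be any point of $\Omega$, and let $\gamma=\gamma(q)$. There exist a solution $u\in C^\infty(\overline\Omega\times[0,\infty))$ of (1), positive in $\Omega$, smooth functions $\mu(t)>0$ and $\xi(t)\in\Omega$, and a constant $c_\infty>0$ such that*
$$u(x,t)=U_{\mu(t),\xi(t)}(x)-\mu(t)^{1/2}\big(H_\gamma(x,\xi(t))+\theta(x,t)\big),\tag{2}$$
*where $\theta$ is bounded and, as $t\to\infty$,*
$$\mu(t)=(c_\infty+o(1))e^{-2\gamma t},\qquad \xi(t)-q=O(\mu(t)),\qquad \|\theta(\cdot,t)\|_{L^\infty(\Omega)}\to0 .$$

By (2), the sum $H_\gamma(x,\xi(t))+\theta$ is smooth. Hence $\theta$ is continuous, and smooth off the curve $x=\xi(t)$, where $H_\gamma$ itself is only Lipschitz.

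### Previous results

Galaktionov and King [GK] found the rate $\ln\|u(t)\|_\infty\sim\pi^2t/4$ for radial solutions in the unit ball. Cortázar, del Pino and Musso [CdPM] constructed infinite-time bubbling in general domains of dimension $n\ge5$. Del Pino, Musso and Wei [dPMW] treated $\mathbb R^3$.

For general domains in $\mathbb R^3$, the best result I know is Theorem 1 of Ageno and del Pino [AdP]. Assuming $3\gamma(q)<\lambda_1$, they obtain a positive solution of the form (2) with $\ln(1/\mu)=2\gamma t(1+o(1))$ and $\xi-q=O(\mu)$. Their remainder $\theta$ is bounded and decays uniformly away from $q$. They also show that $\gamma(q)\to\lambda_1$ as $q\to\partial\Omega$, so their hypothesis always fails near the boundary.

I know of no other proof of their theorem. It uses a twice-corrected approximate solution, an inner–outer gluing system, and the weighted parabolic theory of [CdPM, dPMW]. It also requires the Laplace inversion of a nonlocal equation for $\mu$, and three nested contraction arguments.

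### What is new

The proof below uses none of those constructions and no result of [AdP]. It gives their Theorem 1 in full, with three improvements:

- The hypothesis $3\gamma(q)<\lambda_1$ is removed.
- The quantity $e^{2\gamma t}\mu(t)$ converges to a positive limit.
- The remainder $\theta$ decays uniformly on all of $\Omega$.

The separate corollary of [AdP] on codimension-one stability is not addressed here.

The idea is to read (1) at each time as the elliptic equation $-\Delta u-u^5=f$, with $f=-u_t$. Since $H^2\subset C^{1/2}$ in dimension three, an $L^2$ bound on $f$ controls $u$ pointwise. It also gives $u\approx Kf$, where $K$ is a fixed rank-one perturbation of $(-\Delta)^{-1}$. The top eigenvalue of $K$ is $1/\gamma$, and the others are at most $1/\lambda_1$.

This gap and the energy identity make $e^{\gamma t}f$ converge in a time-averaged sense. A one-sided bound on $\frac{d}{dt}\|f\|_{L^2}^2$ removes the averaging. The scale $\mu$ is then read off from $f$, so we never solve an equation for it. Brouwer's theorem handles the unstable mode and the three coordinates of the centre.

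### Sources of ideas

The operator $K$ is the inverse of a Laplacian with a point interaction, given by Krein's formula; see [EM]. Controlling a bubbling flow by fixed-time estimates in terms of $\|u_t\|_{L^2}$ is in the spirit of [T, MRS]. Modulation and energy estimates are used for the critical heat equation in dimensions $n\ge7$ in [CMR, KM]. The topological argument is Ważewski's, as used for blow-up in [MZ]. Our initial data are modelled on the three-dimensional test functions of Brezis and Nirenberg [BN].

## 2. Preliminaries

Take $q=0$. Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\Omega$ and $q$. Functions on $\Omega$ are extended by zero. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2(\Omega)$, and $\|\cdot\|_r$ for $L^r(\mathbb R^3)$. Fix a ball $B\Subset\Omega$ centred at $0$, and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $B$.

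Let $IF=(4\pi|x|)^{-1}*F$ be the Newton potential. Then $I(U^5)=U$ and $I(U^4)\lesssim U$. Let $\mathcal G$ be the inverse of the Dirichlet Laplacian $-\Delta$ on $\Omega$. By $H^2$ regularity,
$$\|\mathcal Gf\|_{C^{1/2}(\mathbb R^3)}\lesssim\|f\|.\tag{3}$$

Besides basic elliptic estimates, we use four standard facts.

**(F1) Local theory** [CH, QS]. Let $D=H^2\cap H^1_0(\Omega)$. For $u_0\in D$, problem (1) has a unique maximal solution $u\in C([0,t_{\max});D)$. It depends continuously on $u_0$ on compact time intervals. It is smooth on $\overline\Omega\times(0,t_{\max})$, and positive if $u_0$ is. If $t_{\max}<\infty$, then $u$ is unbounded.

**(F2) Nondegeneracy** [R, BE]. Let $\mathcal H=L^2(\mathbb R^3,U^4dy)$, which contains $L^6$ and $L^\infty$. The problem $-\Delta\phi=\nu U^4\phi$ in $\dot H^1(\mathbb R^3)$ has eigenvalues $1,5,\frac{35}{3},\dots$, and its eigenfunctions form an orthogonal basis of $\mathcal H$. The first eigenspace is spanned by $U$. The second is spanned by
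$$Z_0=\tfrac12U+y\cdot\nabla U,\qquad Z_i=\partial_iU\quad(i=1,2,3).$$
Thus $T\phi=I(U^4\phi)$ is self-adjoint on $\mathcal H$, with eigenvalues $1/\nu$. The Cauchy–Schwarz inequality and the spectral theorem give, respectively,
$$\|T\phi\|_\infty\lesssim\|\phi\|_{\mathcal H},\qquad\text{and}\qquad \|\phi\|_{\mathcal H}\lesssim\|(1-5T)\phi\|_{\mathcal H}\ \text{ if }\phi\perp_{\mathcal H}Z_0,\dots,Z_3.\tag{4}$$
Also, the form $Q(w)=\int|\nabla w|^2-5U^4w^2$ satisfies $Q(w)\ge\frac47\|\nabla w\|_2^2$ for $w\in\dot H^1$ with $w\perp_{\mathcal H}U,Z_0,\dots,Z_3$.

**(F3) The unstable mode** [RS, Ch. XIII]. Since $Q(U)<0$, the operator $-\Delta-5U^4$ has a ground state. So there are $\kappa>0$ and a smooth $Y>0$ with $(\Delta+5U^4)Y=\kappa Y$ and $\|Y\|_2=1$. Both $Y$ and $\nabla Y$ decay exponentially. We put $Y^{\mu,\xi}(x)=\mu^{-3/2}Y((x-\xi)/\mu)$.

**(F4) Choice of parameters** (compare [BC]). Let $\mathcal U$ be the open $\delta$-neighbourhood in $L^6(\mathbb R^3)$ of the set of all $U_{\mu,\xi}$, for a small fixed $\delta$. There are smooth functions $\mu(u),\xi(u)$ on $\mathcal U$ such that
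$$\phi:=\mu^{1/2}u(\xi+\mu\,\cdot)-U\ \perp_{\mathcal H}\ Z_0,\dots,Z_3 .$$
If $\|u-U_{\mu',\xi'}\|_6<\delta$, then
$$|\mu/\mu'-1|+|\xi-\xi'|/\mu'+\|\phi\|_6\lesssim\|u-U_{\mu',\xi'}\|_6 .\tag{5}$$
Along a $C^1$ curve in $\mathcal U$,
$$|\dot\mu|+|\dot\xi|\lesssim\|u_t\|_2 .\tag{6}$$

To see this, apply the implicit function theorem to the equations $\int U^4Z_j\phi=0$ at $(u,\mu,\xi)=(U,1,0)$. They are smooth, because a change of variables moves $\mu,\xi$ onto $U^4Z_j$. The Jacobian is the Gram matrix $J$ of the $Z_j$ in $\mathcal H$. Now translate and dilate. The local solutions agree, since bubbles that are close in $L^6$ have close parameters. This gives (5). Differentiating the equations in time gives (6):
$$(J+O(\delta))\,\frac{(\dot\mu,\dot\xi)}{\mu}=-\Big(\int U^4Z_j\,\mu^{1/2}u_t(\xi+\mu y)\,dy\Big)_j=O(\mu^{-1}\|u_t\|_2).$$

### The operator $K$

Put $g=G_0(\cdot,0)$, $H=\Gamma-g$ and $R=H(0)>0$. The function $H$ is bounded and Lipschitz on $\mathbb R^3$, and harmonic off $\partial\Omega$. Since $\mathcal Gf(0)=\langle f,g\rangle/(4\pi\alpha)$, the operator
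$$Kf=\mathcal Gf+\frac{\mathcal Gf(0)}{R}\,g$$
is self-adjoint and nonnegative on $L^2(\Omega)$.

**Lemma 1.** *We have $0<\gamma<\lambda_1$ and $H_\gamma(0,0)=0$. The function $\psi=G_\gamma(\cdot,0)$ is positive in $\Omega$, and*
$$\gamma\mathcal G\psi=\psi-g,\qquad\gamma\mathcal G\psi(0)=R,\qquad\gamma K\psi=\psi .$$
*If $\langle F,\psi\rangle=0$, then $\langle KF,F\rangle\le\|F\|^2/\lambda_1$.*

*Proof.* We have $G_\lambda(\cdot,0)=g+\lambda\mathcal GG_\lambda(\cdot,0)$. Hence $G_\lambda(\cdot,0)=\sum_{n\ge0}(\lambda\mathcal G)^ng>0$ and
$$H_\lambda(0,0)=R-\frac{\lambda}{4\pi\alpha}\big\langle(1-\lambda\mathcal G)^{-1}g,g\big\rangle .$$
This is continuous and strictly decreasing in $\lambda$. It tends to $-\infty$ as $\lambda\uparrow\lambda_1$, because $g>0$ is not orthogonal to the first eigenfunction. So $\gamma$ is its unique zero, and the three identities follow.

If the last inequality failed for some $F\perp\psi$, it would fail for every nonzero element of $\operatorname{span}(\psi,F)$. One such element is orthogonal to $g$. On it $K=\mathcal G$, which contradicts $\mathcal G\le1/\lambda_1$. ∎

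## 3. Estimates at a fixed time

For $u\in D\cap\mathcal U$, let $\mu,\xi,\phi$ be given by (F4). Put $E_*=\frac13\int U^6$ and
$$f=-\Delta u-u^5,\qquad p=\langle f,\chi Y^{\mu,\xi}\rangle,$$
$$E=\int_\Omega\Big(\frac{|\nabla u|^2}{2}-\frac{u^6}{6}\Big),\qquad X=\frac1{E_*}\int_\Omega x\Big(\frac{|\nabla u|^2}{2}-\frac{u^6}{6}\Big).$$
Thus $p$ is the unstable component of $f$, and $X$ is the centre of energy. Integration by parts gives
$$E=\int_\Omega\Big(\frac{uf}{2}+\frac{u^6}{3}\Big),\qquad E_*X=\int_\Omega x\Big(\frac{uf}{2}+\frac{u^6}{3}\Big).\tag{7}$$

Call $u\in D\cap\mathcal U$ **admissible** if
$$\mu<\mu_*,\qquad|\xi|<\mu^{1/2},\qquad\|\phi\|_6<\mu^{1/4},\qquad\|f\|<2\gamma\|\psi\|\,\mu^{1/2}.$$
Here $\mu_*=\mu_*(\Omega,q)$ is fixed small enough for Lemmas 2, 3 and 5. Admissibility is an open condition in $D$.

**Lemma 2.** *If $u$ is admissible, then:*

(a) $\|\phi\|_\infty\lesssim\mu$, $\ |\phi|\lesssim U$, *and* $\|\phi\|_6\lesssim\mu^{1/2}$;

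(b) $\|u-U_{\mu,\xi}-\mathcal Gf+\mu^{1/2}H\|_\infty\lesssim\mu^{3/4}$ *and* $|\mathcal Gf(0)-R\mu^{1/2}|\lesssim\mu^{3/4}$;

(c) $\|u-Kf\|\lesssim\mu^{3/4}$ *and* $|2(E-E_*)-\langle Kf,f\rangle|\lesssim\mu^{5/4}$.

*Proof.* Let $k=I(u^5)-\mathcal G(u^5)$. This function is continuous on $\mathbb R^3$, harmonic off $\partial\Omega$, zero at infinity, and equal to $I(u^5)$ on $\partial\Omega$. We have
$$u=\mathcal G(u^5+f)=I(u^5)+\mathcal Gf-k\quad\text{on }\mathbb R^3.$$
After rescaling, this becomes
$$(1-5T)\phi=h+IN,\tag{8}$$
where $h(y)=\mu^{1/2}(\mathcal Gf-k)(\xi+\mu y)$ and $N=(U+\phi)^5-U^5-5U^4\phi$.

(a) Splitting the convolution at radius $r$ gives $\|IF\|_\infty\lesssim r^2\|F\|_\infty+r^{-1/2}\|F\|_{6/5}$. Take $F=|\phi|^5$ and optimize in $r$:
$$\|I(|\phi|^5)\|_\infty\lesssim\|\phi\|_6^4\|\phi\|_\infty\le\mu\|\phi\|_\infty .$$
Now $|N|\lesssim U^3\phi^2+|\phi|^5$, and Hölder's inequality gives $I(U^3\phi^2)\le I(U^4|\phi|)^{3/4}I(|\phi|^5)^{1/4}$. Hence $\|IN\|_\infty\lesssim\mu^{1/4}\|\phi\|_\infty$. By the maximum principle,
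$$\mu^{1/2}\|k\|_\infty\lesssim\mu^{1/2}\sup_{\partial\Omega}U_{\mu,\xi}+\|I(|\phi|^5)\|_\infty\lesssim\mu+\mu\|\phi\|_\infty .$$
So (3), (4) and (8) give
$$\|\phi\|_\infty\lesssim\|h+IN\|_\infty\lesssim\mu+\mu^{1/4}\|\phi\|_\infty .$$
Since $\phi$ is bounded and $\mu_*$ is small, $\|\phi\|_\infty\lesssim\mu$.

On the rescaled domain $(\Omega-\xi)/\mu$ we have $U\gtrsim\mu$, and outside it $\phi=-U$. Thus $|\phi|\lesssim\min(\mu,U)$, which proves (a).

(b) By (a), $|N|\lesssim\mu^2U^3$, so $\|IN\|_\infty\lesssim\mu^2$. Also $|I((U+\phi)^5)-U|\lesssim\mu I(U^4)\lesssim\mu U$. On $\partial\Omega$ this gives
$$k=(1+O(\mu))U_{\mu,\xi}=\mu^{1/2}\Gamma+O(\mu).$$
The maximum principle then yields $\|k-\mu^{1/2}H\|_\infty\lesssim\mu$.

The function $h_0=\mathcal Gf-\mu^{1/2}H$ is $O(\mu^{1/2})$ in $C^{1/2}(\mathbb R^3)$, hence also in $C^{1/4}(\mathbb R^3)$. Therefore
$$|h_0(\xi+\mu y)-h_0(0)|\lesssim\mu^{1/2}\big(|\xi|^{1/2}+|\mu y|^{1/4}\big)\lesssim\mu^{3/4}(1+|y|)^{1/4}.$$
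Since $(1+|y|)^{1/4}\in\mathcal H$, equation (8) takes the form
$$(1-5T)\phi=\mu^{1/2}h_0(0)+O_{\mathcal H}(\mu^{5/4}).$$
The left side is orthogonal to $Z_0$ in $\mathcal H$, while $\int U^4Z_0=-\frac1{10}\int U^5\ne0$. Hence $|h_0(0)|\lesssim\mu^{3/4}$, which is the second claim.

Now (4) gives $\|\phi\|_{\mathcal H}\lesssim\mu^{5/4}$, and then $\|\phi-h\|_\infty=\|5T\phi+IN\|_\infty\lesssim\mu^{5/4}$. Scaling back and using $\|k-\mu^{1/2}H\|_\infty\lesssim\mu$ gives the first claim.

(c) By (b),
$$u-Kf=U_{\mu,\xi}-\mu^{1/2}\Gamma+O_{L^2(\Omega)}(\mu^{3/4}).$$
By scaling, $\|U_{\mu,\xi}-\mu^{1/2}\Gamma(\cdot-\xi)\|_2\lesssim\mu$ and $\|\Gamma(\cdot-\xi)-\Gamma\|_2\lesssim|\xi|^{1/2}$. This proves the first claim. The second follows from the first, from (7), and from
$$\Big|\int u^6-3E_*\Big|\lesssim\int U^5|\phi|\lesssim\|\phi\|_{\mathcal H}\lesssim\mu^{5/4}.\tag{9}$$
∎

**Lemma 3.** *If $u$ is admissible, then*
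$$|X-\xi|+\Big|\int_\Omega f\,\nabla u\Big|+\Big|\int_\Omega f\,\nabla U_{\mu,\xi}\Big|\lesssim\mu .$$

*Proof.* Lemma 2(a) gives $|u|\lesssim U_{\mu,\xi}$. Hence $\|u\|\lesssim\mu^{1/2}$ and $\int|x-\xi|u^6\lesssim\mu$. With (7) and (9), this gives $X=\xi+O(\mu)$.

Next, $\|\Delta u\|_{L^2(\Omega\setminus B)}+\|u\|\lesssim\mu^{1/2}$. The $H^2$ estimate near $\partial\Omega$ and the trace theorem give $\int_{\partial\Omega}|\nabla u|^2\lesssim\mu$. The second term is therefore bounded by Pohozaev's identity
$$\int_\Omega f\,\nabla u=-\frac12\int_{\partial\Omega}|\nabla u|^2\,n,$$
where $n$ is the outer normal.

Finally, $-\Delta(u-U_{\mu,\xi})=f+u^5-U_{\mu,\xi}^5$, and the right side has $L^{6/5}(\Omega)$ norm $\lesssim\|f\|+\|\phi\|_6\lesssim\mu^{1/2}$. The boundary values of $u-U_{\mu,\xi}$ are those of $(\chi-1)U_{\mu,\xi}$, which is $O(\mu^{1/2})$ in $H^1(\Omega)$. Thus $\|\nabla(u-U_{\mu,\xi})\|\lesssim\mu^{1/2}$, and the third bound follows from the second. ∎

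## 4. Differential inequalities

We need a coercivity estimate that allows for the slow decay of the $Z_j$.

**Lemma 4.** *For $w\in H^1(\mathbb R^3)$, put $\widetilde Q(w)=Q(w)+2\kappa(\int wY)^2$. Then $\widetilde Q(w)\ge0$, and for all $L\ge1$,*
$$\|w\|_6^2\lesssim L\,\widetilde Q(w)+L^{-1}\|w\|_2^2+\sum_{i=1}^3\Big(\int wZ_i\Big)^2 .$$

*Proof.* Since $\int U^5Y>0$, we can write $w=aY+\sum_{j=0}^3b_jZ_j+w'$ with $w'\perp_{\mathcal H}U,Z_0,\dots,Z_3$. The $Z_j$ lie in the kernel of $Q$, so
$$Q(w')=Q(w-aY)=Q(w)+2\kappa a\int wY-\kappa a^2\le\widetilde Q(w)-\frac\kappa2a^2 .$$
By (F2) and Sobolev's inequality, $r=aY+w'$ satisfies $\|r\|_6^2\lesssim\widetilde Q(w)$.

On $B_L=\{|y|<L\}$ the $Z_j$ are mutually orthogonal in $L^2$, by parity. Their explicit form gives, for $i=1,2,3$,
$$\int_{B_L}Z_0^2\simeq L,\qquad\|Z_0\|_{L^{6/5}(B_L)}\lesssim L^{3/2},$$
$$\int_{B_L}Z_i^2\simeq1,\qquad\|Z_i\|_{L^{6/5}(B_L)}\lesssim L^{1/2},\qquad\|Z_i\|_{L^2(\mathbb R^3\setminus B_L)}\lesssim L^{-1/2}.$$
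Multiply $\sum b_jZ_j=w-r$ by each $Z_j$ and integrate over $B_L$. We obtain
$$\sum_{j=0}^3|b_j|\lesssim L^{1/2}\|r\|_6+L^{-1/2}\|w\|_2+\sum_{i=1}^3\Big|\int wZ_i\Big| .$$
Since $\|w\|_6\lesssim\|r\|_6+\sum|b_j|$, the lemma follows. ∎

**Lemma 5.** *Let $u$ solve (1). At any time $t>0$ at which $u(t)$ is admissible,*
$$\dot E=-\|f\|^2,\qquad|\dot X|\lesssim\mu,\qquad|\dot p-\kappa\mu^{-2}p|\lesssim\mu^{-1/2},\qquad\frac{d}{dt}\|f\|^2\le C(\mu+\mu^{-2}p^2).$$

*Proof.* Here $f=-u_t$. Integration by parts gives $\dot E=-\|f\|^2$ and
$$E_*\dot X=-\int_\Omega xf^2+\int_\Omega f\,\nabla u,$$
which is $O(\mu)$ by Lemma 3.

The function $f$ solves $f_t=\Delta f+5u^4f$ and vanishes on $\partial\Omega$. Hence
$$\dot p-\kappa\mu^{-2}p=\Big\langle f,\ [\Delta,\chi]Y^{\mu,\xi}+5(u^4-U_{\mu,\xi}^4)\chi Y^{\mu,\xi}+\chi\,\partial_tY^{\mu,\xi}\Big\rangle .$$
The commutator term is exponentially small. Lemma 2(a) gives $\|u^4-U_{\mu,\xi}^4\|_\infty\lesssim\mu^{-1}$. By (6), $\|\partial_tY^{\mu,\xi}\|_2\lesssim\mu^{-1}\|f\|$. Since $\|f\|\lesssim\mu^{1/2}$, the third claim follows.

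For the last claim, let $w(y)=\mu^{3/2}f(\xi+\mu y)\in H^1(\mathbb R^3)$. By Lemma 3 and the decay of $Y$,
$$\|w\|_2^2\lesssim\mu,\qquad\int wZ_i=\int_\Omega f\,\partial_iU_{\mu,\xi}=O(\mu)\quad(i=1,2,3),\qquad\int wY=p+O(\mu^2).$$
Since $|(U+\phi)^4-U^4|\lesssim\mu U^3$ and $U^3\in L^{3/2}$,
$$\frac{\mu^2}{2}\frac{d}{dt}\|f\|^2=-\int|\nabla w|^2+5\int(U+\phi)^4w^2\le-Q(w)+C\mu\|w\|_6^2 .$$
Apply Lemma 4 with $L=c/\mu$, where $c$ is a small constant and $\mu_*\le c$. It gives $C\mu\|w\|_6^2\le\widetilde Q(w)+O(\mu^3)$. The right side above is therefore at most $2\kappa(\int wY)^2+O(\mu^3)\lesssim p^2+\mu^3$. ∎

## 5. Control of the solution

For small $\varepsilon>0$, put
$$m(t)=\varepsilon e^{-2\gamma t},\qquad P=\frac{p}{m^{3/2}},\qquad\Xi=\frac Xm .$$
Say that a solution is **controlled** at time $t$ if $u(t)$ is admissible and $m/2<\mu<2m$. At such times, Lemmas 3 and 5 give
$$\dot P=(\kappa\mu^{-2}+3\gamma)P+O(\mu^{-2}),\qquad\dot\Xi=2\gamma\,\Xi+O(1),\qquad\Xi=\xi/m+O(1),$$
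where derivatives are taken only for $t>0$. We can therefore fix $M=M(\Omega,q)$ so large that, at controlled times,
$$|P|\ge\tfrac M2\Rightarrow\tfrac{d}{dt}|P|>0,\qquad|\Xi|\ge\tfrac M2\Rightarrow\tfrac{d}{dt}|\Xi|>0,\qquad|\Xi-\xi/m|\le\tfrac M2 .\tag{10}$$

**Lemma 6.** *Suppose that*
$$\|\varepsilon^{-1/2}f(0)-\gamma\psi\|\le2\varepsilon^{1/4},\tag{11}$$
*and that on $[0,\tau)$ the solution is controlled and $|P|\le M$. Then*
$$\|m^{-1/2}f-\gamma\psi\|+|\mu/m-1|\lesssim\varepsilon^{1/16}\quad\text{on }[0,\tau).$$
*If $\tau=\infty$, then as $t\to\infty$ the ratio $\mu/m$ has a positive limit, and $\mu^{-1/2}f\to\gamma\psi$ in $L^2(\Omega)$.*

*Proof.* Write $m^{-1/2}f=\beta\gamma\psi+F$, with $\beta(t)\in\mathbb R$ and $\langle F,\psi\rangle=0$. By (11), $|\beta(0)-1|+\|F(0)\|\lesssim\varepsilon^{1/4}$.

*The coefficient $\beta$.* Let $a=m^{-1/2}\langle u,\psi\rangle/\|\psi\|^2$. Lemmas 1 and 2(c) give $a=\beta+O(m^{1/4})$. Since $u_t=-f$,
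$$\dot a=\gamma(a-\beta)=O(m^{1/4}).$$
Integrating, we get
$$|\beta(t)-\beta(t')|\lesssim m(t')^{1/4}\qquad(0\le t'\le t<\tau).\tag{12}$$
In particular, $\beta=1+O(\varepsilon^{1/4})$.

*An integral bound for $F$.* Let $\mathcal E=2(E-E_*)/m$. By Lemmas 1 and 2(c),
$$\mathcal E=\gamma\beta^2\|\psi\|^2+\langle KF,F\rangle+O(m^{1/4}).$$
Since $K\ge0$, this implies $\mathcal E(0)-\mathcal E(t)\le C\varepsilon^{1/4}$. In the energy identity the terms in $\beta$ cancel:
$$\dot{\mathcal E}=2\gamma\mathcal E-\frac{2\|f\|^2}{m}=2\gamma\langle KF,F\rangle-2\|F\|^2+O(m^{1/4})\le-2\Big(1-\frac{\gamma}{\lambda_1}\Big)\|F\|^2+Cm^{1/4}.$$
As $\gamma<\lambda_1$, integration gives
$$\int_0^\tau\|F\|^2\,dt\lesssim\varepsilon^{1/4}.\tag{13}$$

*A pointwise bound for $F$.* By Lemma 5 and $|P|\le M$, the function
$$\|f\|^2/m=\gamma^2\beta^2\|\psi\|^2+\|F\|^2$$
has derivative at most $C$. Together with (12), this gives
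$$\|F(t)\|^2\le\|F(t')\|^2+C(t-t')+Cm(t')^{1/4}\qquad(0\le t'\le t<\tau).\tag{14}$$
For $0<\ell\le t$, average over $t'\in[t-\ell,t]$:
$$\|F(t)\|^2\le\frac1\ell\int_{t-\ell}^t\|F\|^2+C\ell+Cm(t-\ell)^{1/4}.\tag{15}$$
Take $\ell=\varepsilon^{1/8}$. Use (13) and (15) if $t\ge\ell$, and (14) with $t'=0$ if $t<\ell$. In both cases $\|F(t)\|^2\lesssim\varepsilon^{1/8}$.

*The scale.* By Lemma 2(b), the identity $\gamma\mathcal G\psi(0)=R$, and (3),
$$(\mu/m)^{1/2}=\beta+O(\|F\|+m^{1/4}).\tag{16}$$
This proves the first assertion.

Now let $\tau=\infty$. By (12), $\beta$ converges. In (15), let $t\to\infty$ using (13), and then let $\ell\to0$. This gives $\|F\|\to0$. By (16), $(\mu/m)^{1/2}$ has the same limit as $\beta$. That limit is positive because $\mu>m/2$. Hence $\mu^{-1/2}f\to\gamma\psi$. ∎

## 6. Proof of the theorem

Give $\mathbb R\times\mathbb R^3$ the norm $|(s,z)|_*=\max(|s|,|z|)$, and let $\mathcal P$ be its closed unit ball. Throughout, $\varepsilon$ is sufficiently small, and all estimates are uniform on $\mathcal P$.

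### Step 1. A four-parameter family of initial data

Let $\rho=\psi/\Gamma$. The function $\omega=\psi-\Gamma\cos(\sqrt\gamma|x|)$ solves $-\Delta\omega=\gamma\omega$ in $\Omega$ with smooth boundary values. So it is smooth on $\overline\Omega$, and $\omega(0)=-H_\gamma(0,0)=0$. Consequently
$$\rho=\cos(\sqrt\gamma|x|)+|x|\omega/\alpha\in C^{1,1}(\overline\Omega),\qquad|\rho-1|\lesssim|x|^2,\qquad|\nabla\rho|\lesssim|x| .$$
Moreover, $\rho>0$ in $\Omega$ and $\rho=0$ on $\partial\Omega$.

For $\zeta=(s,z)\in\mathcal P$, define
$$\xi_0=2M\varepsilon z,\qquad V=U-s\kappa^{-1}\varepsilon^{7/4}Y,\qquad W(x)=\varepsilon^{-1/2}V\Big(\frac{x-\xi_0}{\varepsilon}\Big),\qquad u_0=\rho W .$$
Since $Y\lesssim U$, we have $0<W\lesssim\varepsilon^{1/2}(\varepsilon+|x|)^{-1}$. So $u_0$ is positive in $\Omega$, and $\zeta\mapsto u_0$ is continuous into $D$.

With $Av=-2\nabla\rho\cdot\nabla v-(\Delta\rho)v$, we have
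$$f(0)=\rho(-\Delta W-W^5)+(\rho-\rho^5)W^5+AW .$$
We estimate the three terms in $L^2(\Omega)$.

- Since $-\Delta V-V^5=s\varepsilon^{7/4}Y+O(\varepsilon^{7/2}Y)$, the first term is $s\varepsilon^{3/4}Y^{\varepsilon,\xi_0}+O(\varepsilon)$.
- The second term has norm $\lesssim\||x|^2W^5\|\lesssim\varepsilon$.
- Away from $0$ we have $A\Gamma=-\Delta(\rho\Gamma)=\gamma\psi$. Write $W-\varepsilon^{1/2}\Gamma=\varepsilon^{-1/2}\Theta(x/\varepsilon)$, where $\Theta=V(\cdot-2Mz)-\Gamma$. Then $|\Theta|+|y||\nabla\Theta|\lesssim|y|^{-1}(1+|y|)^{-1}\in L^2(\mathbb R^3)$. Since $|Av|\lesssim|v|+|x||\nabla v|$, the third term is $\varepsilon^{1/2}\gamma\psi+O(\varepsilon)$.

Thus
$$f(0)=\varepsilon^{1/2}\gamma\psi+s\varepsilon^{3/4}Y^{\varepsilon,\xi_0}+O_{L^2(\Omega)}(\varepsilon),\tag{17}$$
and (11) holds.

In $\Omega$ we have $|(\rho-1)W|\lesssim\varepsilon^{1/2}$, and $\|W\|_{L^6(\mathbb R^3\setminus\Omega)}\lesssim\varepsilon^{1/2}$. Hence $\|u_0-U_{\varepsilon,\xi_0}\|_6\lesssim\varepsilon^{1/2}$. By (5),
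$$|\mu(0)/\varepsilon-1|+|\xi(0)/\varepsilon-2Mz|+\|\phi(0)\|_6\lesssim\varepsilon^{1/2}.\tag{18}$$
By (17) and (18), the solution is controlled at $t=0$.

At $t=0$ we have $|\langle\psi,\chi Y^{\mu,\xi}\rangle|\lesssim\int|x|^{-1}Y^{\mu,\xi}\lesssim\varepsilon^{1/2}$. By (18), $\langle Y^{\varepsilon,\xi_0},\chi Y^{\mu,\xi}\rangle\to1$ as $\varepsilon\to0$. So (17) gives $P(0)=\varepsilon^{-3/4}(s+o(1))$. Also, (10) and (18) give $|\Xi(0)-2Mz|<M$. Therefore
$$|s|=1\ \Rightarrow\ sP(0)>M,\qquad\qquad|z|=1\ \Rightarrow\ z\cdot\Xi(0)>M .\tag{19}$$

### Step 2. Choice of the parameters

Put $S=(P,\Xi)$. Let $\tau(\zeta)$ be the supremum of those $t_1\ge0$ such that, on $[0,t_1)$, the solution exists, is controlled, and satisfies $|S|_*<M$. We claim that $\tau(\zeta)=\infty$ for some $\zeta$. Suppose instead that $\tau$ is finite on all of $\mathcal P$.

First, each solution exists and is controlled at time $\tau$. If $\tau=0$, this was shown in Step 1. If $\tau>0$, Lemma 2(a) shows that $u$ is bounded on $[0,\tau)$, so it continues past $\tau$ by (F1). On $[0,\tau)$, Lemma 2(a), (10) and Lemma 6 give
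$$\|\phi\|_6\lesssim m^{1/2},\qquad|\xi|\le2Mm,\qquad|\mu/m-1|+\|m^{-1/2}f-\gamma\psi\|\lesssim\varepsilon^{1/16}.$$
The first bound shows that $u(\tau)\in\mathcal U$, and then all three hold at $t=\tau$ by continuity. For small $\varepsilon$ they imply that the solution is controlled at $\tau$.

By openness, the solution is controlled on $[0,\tau+\eta]$ for all small $\eta>0$. The definition of $\tau$ then forces $|S(\tau)|_*\ge M$. By (10), $|S(\tau+\eta)|_*>M$, while $|S|_*<M$ on the possibly empty interval $[0,\tau-\eta]$.

By (F1), control on $[0,\tau+\eta]$ and these two strict inequalities persist for nearby parameters. Hence $\tau$ is continuous, and so is the map
$$\mathcal P\to\partial\mathcal P,\qquad\zeta\mapsto-\frac{S(\tau(\zeta))}{|S(\tau(\zeta))|_*}.$$
By Brouwer's theorem it has a fixed point $\zeta=(s,z)\in\partial\mathcal P$. By (19), $\tau(\zeta)=0$, so $S(0)$ is a negative multiple of $\zeta$. Then $sP(0)\le0$ and $z\cdot\Xi(0)\le0$, which contradicts (19). The claim is proved.

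### Step 3. The asymptotic profile

Choose $\zeta$ with $\tau(\zeta)=\infty$. The solution is global and positive. By (F1) and (F4), the functions $u,\mu,\xi$ are smooth for $t>0$. By (10), $|\xi|\le2Mm\le4M\mu$. By Lemma 6, $e^{2\gamma t}\mu$ has a positive limit and $\mu^{-1/2}f\to\gamma\psi$ in $L^2(\Omega)$.

Lemma 2(b), (3) and Lemma 1 now give, uniformly in $\Omega$,
$$\mu^{-1/2}(U_{\mu,\xi}-u)=H-\mathcal G(\mu^{-1/2}f)+O(\mu^{1/4})\ \longrightarrow\ H-\gamma\mathcal G\psi=\Gamma-\psi=H_\gamma(\cdot,0).$$

The function $H_\gamma(\cdot,\xi)$ solves $(-\Delta-\gamma)H_\gamma=-\gamma\Gamma(\cdot-\xi)$ with boundary values $\Gamma(\cdot-\xi)$. These data depend continuously on $\xi$ in $L^2(\Omega)\times C^2(\partial\Omega)$. Hence $H_\gamma(\cdot,\xi(t))\to H_\gamma(\cdot,0)$ in $H^2(\Omega)$, and so uniformly.

The function $\theta$ defined by (2) is therefore bounded and tends to zero uniformly in $\Omega$. Replacing $t$ by $t+1$ makes $u,\mu,\xi$ smooth up to $t=0$. This proves the theorem. ∎
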